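\documentclass[english]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{babel}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sF}{\mathcal F}
\newcommand{\sH}{\mathcal H}
\newcommand{\pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}

\title{Non-projective Moishezon morphisms between K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Moishezon's projectivity theorem is false in the relative setting: there is a smooth K\"ahler threefold with an elliptic fibration over a K3 surface that has a section and is not projective. This contradicts a statement of Claudon and H\"oring. The example also yields a small contraction of K\"ahler spaces that is not projective. We then prove that the relative Moishezon theorem does hold in codimension one, and we determine the strongly $\Q$-factorial klt spaces over which the relative Kodaira criterion is valid.
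\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Moishezon, a compact K\"ahler manifold carrying a big line bundle also carries an ample one. In the minimal model program one would like to use this for a fibration $f\colon X\to Y$ of compact K\"ahler manifolds. Call $f$ \emph{Moishezon} (resp.\ \emph{projective}) if some line bundle on $X$ is $f$-big (resp.\ $f$-ample). Two relative statements can be found in the literature:
\begin{itemize}
\item Campana and Peternell \cite[Thm.~10.1]{CP00}: if $f$ is Moishezon, it is projective locally over $Y$.
\item Claudon and H\"oring \cite[Thm.~1.1]{CH24}: if $f$ is Moishezon, it is projective.
\end{itemize}
Our main result is that the second statement is false.

\begin{theorem}\label{thm:main}
There exist a smooth compact K\"ahler threefold $X$, a K3 surface $Y$ and a flat elliptic fibration $f\colon X\to Y$ with the following properties:
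\begin{itemize}
\item The fibration has a holomorphic section, so it is Moishezon.
\item Some fibre contains a smooth rational curve on which every line bundle of $X$ has degree zero.
\end{itemize}
In particular $f$ is not projective.
\end{theorem}

Taking products gives counterexamples whenever $2\leq \dim Y<\dim X$, and there are none in the remaining dimensions (Remark~\ref{rem:dim}). Boucksom \cite[Thm.~1.2.13]{Bou02} refined Moishezon's theorem by showing that the N\'eron--Severi component of a K\"ahler class is ample, and it is asked in \cite{CH24} whether this has a relative version. The answer is negative, even for projective morphisms (Corollary~\ref{cor:boucksom}).

The example also shows that two familiar facts of birational geometry fail for K\"ahler spaces: a flopping contraction need not be projective, and a factorial space can have a small resolution.

\begin{corollary}\label{cor:small}
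There exists a compact K\"ahler threefold $W$, whose singularities are $24$ ordinary double points, such that
\begin{itemize}
\item every reflexive sheaf of rank one on $W$ is invertible;
\item $W$ has a small resolution $\varphi\colon X\to W$ with $X$ K\"ahler.
\end{itemize}
The morphism $\varphi$ is not projective.
\end{corollary}

This contradicts both cases of \cite[Thm.~3.1]{CH24}, as well as \cite[Cor.~4.2]{CH24}. The relative Kodaira criterion for manifolds (the first case of \cite[Thm.~1.1]{CH24}) and the existence of a projective model of the MRC fibration \cite[Thm.~1.2]{CH24} are not affected.

In the second half of the paper we prove substitutes for the statements that fail. The fibration of Theorem~\ref{thm:main} is projective over the complement of finitely many points, and this is a general phenomenon:

\begin{theorem}\label{thm:moishezon}
Let $f\colon X\to Y$ be a Moishezon fibration between normal compact K\"ahler spaces, where $X$ has rational singularities.
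\begin{enumerate}
\item The morphism $f$ is locally projective.
\item If the Hodge structure $H^2(X,\Q)$ is semisimple, then $f$ is projective.
\item If $X$ is smooth, there exist a line bundle $L$ on $X$ and an analytic subset $\Sigma\subset Y$ of codimension at least two such that $L$ is $f$-ample over $Y\setminus\Sigma$.
\end{enumerate}
\end{theorem}

Over a singular base, Kodaira's criterion requires a cohomological condition, which is necessary in the usual setting of the MMP:

\begin{theorem}\label{thm:kodaira}
Let $Y$ be a normal compact K\"ahler space with rational singularities, and let $\mu\colon Y'\to Y$ be a projective resolution. Consider the condition
\begin{equation}\tag{$*$}
H^2(Y',\Q)=\mu^*H^2(Y,\Q)+\NS(Y')_\Q.
\end{equation}
\begin{enumerate}
\item Assume that $(*)$ holds. Let $f\colon X\to Y$ be a fibration, where $X$ is a normal compact K\"ahler space with rational singularities. If $f^*\colon H^2(Y,\sO_Y)\to H^2(X,\sO_X)$ is an isomorphism, then $f$ is projective.
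\item Assume that $(*)$ fails, and that $Y$ is strongly $\Q$-factorial and klt. Then there is a small bimeromorphic morphism $X\to Y$ that is not projective, with $X$ a strongly $\Q$-factorial klt compact K\"ahler space.
\end{enumerate}
\end{theorem}

The threefold of Theorem~\ref{thm:main} is a small resolution of $Y\times_{\PP^1}Y$, where $Y\to\PP^1$ is a non-algebraic elliptic K3 surface. In the algebraic case such fibre products were studied by Schoen \cite{Sch88}, and the resolution we use is locally Knudsen's stabilisation \cite{Knu83}. The point is that curves which no line bundle can distinguish need not be homologous. That these two equivalence relations differ on K\"ahler spaces is pointed out in \cite[Sect.~2]{HX26}, cf.\ also \cite[Sect.~2]{HLX26}. In Remark~\ref{rem:gap} we locate the place where the difference enters the argument of \cite{CH24}.

The first two parts of Theorem~\ref{thm:moishezon} adapt the method of Moishezon, Namikawa \cite{Nam02} and Boucksom, which compares a K\"ahler class with a line bundle on curves; for manifolds the first part is the result of Campana and Peternell. The first part of Theorem~\ref{thm:kodaira} uses a computation from \cite{CH24}, credited there to a discussion with Voisin.

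\section{Notation and basic facts}

A fibration is a proper surjective morphism with connected fibres, and $X_y$ denotes the reduced fibre over $y$. Curves are compact, irreducible and reduced. A normal space is \emph{strongly $\Q$-factorial} if every reflexive sheaf of rank one has an invertible reflexive power. We write $\NS(X)_\Q\subset H^2(X,\Q)$ for the span of the first Chern classes of line bundles. A space that is projective over a compact K\"ahler space is K\"ahler \cite[Lem.~4.4]{Fuj78}.

\subsection{Cohomology of spaces with rational singularities}\label{ss:hodge}

Let $X$ be a normal compact space with rational singularities, admitting a projective resolution $\pi\colon X'\to X$ with $X'$ K\"ahler. We will use the following standard facts, cf.\ \cite[Sect.~12.1]{KM92} and \cite[Sect.~3]{HP16}.

We have $R^1\pi_*\Z=0$, so $\pi^*$ is injective on $H^2(U,\Q)$ for every open set $U\subset X$. A class in $H^2(X',\Q)$ comes from $X$ if and only if it has degree zero on the curves contracted by $\pi$. Hence $H^2(X,\Q)$ is a sub-Hodge structure of $H^2(X',\Q)$ with the same $(2,0)$-part. The degree of a class $\gamma$ on a curve only depends on its component $\gamma^{1,1}$.

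Since $H^2(X,\sO_X)\simeq H^2(X',\sO_{X'})$, a real class is of type $(1,1)$ if and only if it maps to zero in $H^2(X,\sO_X)$. Thus $\NS(X)_\Q$ is the space of Hodge classes, i.e.\ rational classes of type $(1,1)$. Let $\sH_X$ be the sheaf of pluriharmonic functions. The sequence
\begin{equation}\label{eq:ph}
0\to\R\to\sO_X\to\sH_X\to0
\end{equation}
identifies the real $(1,1)$-classes with the Bott--Chern group $H^1(X,\sH_X)$, whose elements are represented by smooth forms with local potentials. The K\"ahler classes form an open cone in this group. So if $\omega$ is a K\"ahler class, any rational class $\gamma$ close enough to $\omega$ has the following property:
\begin{equation}\label{eq:approx}
\gamma^{1,1}\text{ is K\"ahler, and }\gamma\cdot C\geq\tfrac12\,\omega\cdot C\text{ for every curve }C\subset X.
\end{equation}

\subsection{Ampleness on the fibres}

For a proper morphism, a line bundle that is ample on $X_y$ is relatively ample over a neighbourhood of $y$ \cite[Sect.~1]{Nak87}. We will check ampleness with the next lemma.

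\begin{lemma}\label{lem:ample}
Let $E$ be a reduced compact space with a K\"ahler form $\omega$, all of whose irreducible components are Moishezon. Let $L$ be a line bundle on $E$. If there exists $\epsilon>0$ such that $L\cdot C\geq\epsilon\,\omega\cdot C$ for every curve $C\subset E$, then $L$ is ample.
\end{lemma}

\begin{proof}
The space $E$ is a proper algebraic space \cite{Art70}. By the Nakai--Moishezon criterion \cite[Thm.~3.11]{Kol90} it suffices to show $L^k\cdot Z>0$ for every subvariety $Z\subset E$ of dimension $k>0$. Choose a bimeromorphic morphism $Z'\to Z$ from a projective manifold, and blow up a general point of $Z'$, with exceptional divisor $G$. The pull-back of $\omega$ to $Z'$ is semipositive, and positive near this point. Hence $\omega-\delta G$ is represented by a semipositive form for $0<\delta\ll1$. Thus $L-\epsilon\delta G$ is nef, and $(L-\epsilon\delta G)^k\geq0$ gives $L^k\cdot Z\geq(\epsilon\delta)^k$.
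\end{proof}

\section{Proof of the main theorem}

The construction works for any elliptic surface with nodal fibres, and gives the following more precise result.

\begin{theorem}\label{thm:precise}
Let $Y$ be a smooth compact K\"ahler surface, and let $g\colon Y\to B$ be an elliptic fibration with singular fibres $E_1,\dots,E_r$, where $r\geq1$. Assume that each $E_i$ is of type $I_1$, i.e.\ reduced and irreducible with one node. Then $Y\times_BY$ has a small resolution $X$ with the following properties.
\begin{enumerate}
\item The manifold $X$ is K\"ahler. The first projection $f\colon X\to Y$ is a flat elliptic fibration, and the strict transform $S$ of the diagonal is a section.
\item The fibre of $f$ over the node of $E_i$ is the union of two smooth rational curves $C_i$ and $D_i$, and all the other fibres are irreducible. We have $S\cdot C_i=1$, $S\cap D_i=\emptyset$ and $N_{D_i/X}\simeq\sO_{\PP^1}(-1)^{\oplus2}$.
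\item If $Y$ is not projective, then $M\cdot D_i=0$ for all $M\in\pic(X)$ and all $i$.
\end{enumerate}
In particular $f$ is always Moishezon, and it is projective if and only if $Y$ is projective.
\end{theorem}

\begin{proof}
We proceed in three steps.

\medskip
\emph{Step 1. Construction of $X$.}
Near the node of $E_i$ we choose coordinates $(x,y)$ on $Y$ such that $g=xy$. The fibre product $P:=Y\times_BY$ is smooth except at the $r$ points both of whose projections are nodes, and there its equation is
\[
x_1y_1=x_2y_2.
\]
Let $\pi\colon X\to P$ be the small resolution obtained by blowing up, near each of these points, the plane $\{x_1=x_2=0\}$. Denote by $C_i\simeq\PP^1$ the exceptional curves. A neighbourhood of $C_i$ is covered by two charts, with $uv=1$ on their intersection:
\begin{equation}\label{eq:charts}
\begin{aligned}
(u,x_2,y_1)&:& x_1&=ux_2,& y_2&=uy_1,& f&=(ux_2,\,y_1),\\
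(v,x_1,y_2)&:& x_2&=vx_1,& y_1&=vy_2,& f&=(x_1,\,vy_2).
\end{aligned}
\end{equation}
The diagonal $\{x_1=x_2,\ y_1=y_2\}$ pulls back to $(u-1)x_2=(u-1)y_1=0$, so its strict transform is $S=\{u=1\}$. Hence $S\cdot C_i=1$, and $\sO_X(S)$ is $\pi$-ample. Since $P\subset Y\times Y$ is K\"ahler, so is $X$. The charts also show that $f$ maps $S$ isomorphically onto $Y$.

\medskip
\emph{Step 2. The fibres of $f$.}
If $p\in Y$ is not one of the nodes, then $X_p$ is the fibre of $g$ through $p$, which is irreducible. Over the node $p$ of $E_i$ the fibre is $C_i\cup D_i$, where $D_i$ is the strict transform of $\{p\}\times E_i$. So $f$ is an equidimensional map of manifolds, hence flat.

In the two charts, $D_i$ is given by $\{u=y_1=0\}$ and $\{v=x_1=0\}$. Thus $D_i$ is the normalisation of $E_i$, and it meets $C_i$ in the points $a=\{u=0\}$ and $b=\{v=0\}$. The section $S$ meets the fibre only in the point $u=1$ of $C_i$, so it is disjoint from $D_i$.

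The functions $f^*x$ and $f^*y$ define two sections of the conormal bundle of $D_i$. They form a basis away from $a$ and $b$, because $f$ is a submersion there. By \eqref{eq:charts} they are $x_2\,du$ and $dy_1$ near $a$, and $dx_1$ and $y_2\,dv$ near $b$. Therefore the conormal bundle is $\sO_{D_i}(a)\oplus\sO_{D_i}(b)$. This proves (1) and (2).

\medskip
\emph{Step 3. The line bundles on $X$.}
Assume that $Y$ is not projective, and fix $i$. Every $N\in\NS(Y)_\Q$ satisfies $N\cdot E_i=0$. Indeed, otherwise $(N+kE_i)^2=N^2+2kN\cdot E_i$ is positive for some $k\in\Z$, and a surface carrying a line bundle with positive square is projective.

The support of the divisor $f^*E_i$ is $A:=\pi^{-1}(E_i\times E_i)$. It has pure dimension two, the map $\pi$ is small and $E_i\times E_i$ is irreducible. Hence $A$ is an irreducible surface, and it contains $C_i$ and $D_i$. For $M\in\pic(X)$, the class $f_*(c_1(M)^2)\in H^2(Y,\Q)$ is of type $(1,1)$, so it lies in $\NS(Y)_\Q$. By the projection formula
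\[
c_1(M)^2\cdot f^*E_i=f_*\bigl(c_1(M)^2\bigr)\cdot E_i=0.
\]
Thus $M^2\cdot A=0$ for \emph{every} line bundle $M$ on $X$.

Let $A'\to A$ be a resolution. The surface $A'$ is bimeromorphic to $E_i\times E_i$, so it is projective. We have just seen that the intersection form vanishes identically on the image of $\pic(X)\otimes\Q$ in $\NS(A')_\Q$. By the Hodge index theorem this image has dimension at most one. The class of $S$ has non-zero image, since $S\cdot C_i=1$. So for every $M\in\pic(X)$ there exists $\lambda\in\Q$ such that $M-\lambda S$ is numerically trivial on $A$. In particular
\[
M\cdot D_i=\lambda\,S\cdot D_i=0.
\]
This proves (3), and shows that no line bundle is $f$-ample.

Finally $\sO_X(S)$ has degree one on the general fibre, so it is $f$-big. If $Y$ is projective, then so are $P$ and $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We only need a non-projective elliptic K3 surface with fibres of type $I_1$. Start from a general elliptic K3 surface in Weierstrass form. It has $24$ nodal fibres, and the fibre class $E$ is primitive. Consider the hypersurface of the Kuranishi space along which $E$ remains of type $(1,1)$. Since $H^1(\sO(E))=0$, the pencil $|E|$ deforms along this hypersurface. The nearby fibrations still have $24$ non-degenerate critical points with distinct critical values. For a very general member $Y$ we have $\pic(Y)=\Z E$, so $Y$ is not projective and all the fibres are reduced and irreducible. Now apply Theorem~\ref{thm:precise}.
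\end{proof}

\section{Consequences of the main result}

In this section $f\colon X\to Y$ is the fibration just constructed over a non-projective K3 surface.

\begin{proof}[Proof of Corollary~\ref{cor:small}]
The curves $D_1,\dots,D_{24}$ are disjoint and have normal bundle $\sO_{\PP^1}(-1)^{\oplus2}$. So there is a morphism $\varphi\colon X\to W$ contracting them to ordinary double points \cite{Gra62,Lau81}, and $f$ factors through a morphism $h\colon W\to Y$. Since $S$ is disjoint from the $D_i$, its image is a Cartier divisor on $W$. The fibres of $h$ are irreducible curves on which this divisor has degree one. Thus $h$ is projective and $W$ is K\"ahler. By Theorem~\ref{thm:precise}(3), the morphism $\varphi$ is not projective.

Let $\sF$ be a reflexive sheaf of rank one on $W$. Then $M:=(\varphi^*\sF)^{**}$ is a line bundle on $X$, so $M\cdot D_i=0$. Let $V$ be the preimage of a small conical Stein neighbourhood of $\varphi(D_i)$. We have $H^1(V,\sO_V)=0$ and $H^2(V,\Z)\simeq H^2(D_i,\Z)$, so $M|_V$ is trivial. Hence $\varphi_*M$ is invertible. It agrees with $\sF$ away from the nodes, and therefore everywhere.
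\end{proof}

\begin{remark}
If $\omega_W$ is a large multiple of a K\"ahler class on $W$, then $\alpha=\varphi^*\omega_W$ and $\alpha-K_X=\varphi^*(\omega_W-K_W)$ are nef and big. The transcendental base-point-free theorem \cite[Thm.~1.4]{HX26} associates with $\alpha$ a Moishezon contraction, which is $\varphi$. So ``Moishezon'' cannot be replaced by ``projective'' in that theorem, even for smooth threefolds.
\end{remark}

The N\'eron--Severi component of a K\"ahler class on a projective manifold is the real divisor class with the same degree on every curve. In the relative setting there may be no such class.

\begin{corollary}\label{cor:boucksom}
There exist a projective fibration $\hat X\to Y$ between compact K\"ahler manifolds and a K\"ahler class $\hat\omega$ on $\hat X$ with the following property: no element of $\pic(\hat X)\otimes\R$ has the same degree as $\hat\omega$ on all the curves in the fibres.
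\end{corollary}

\begin{proof}
Let $\sigma\colon\hat X\to X$ be the blow-up of the $D_i$, with exceptional divisors $Q_i\simeq\PP^1\times\PP^1$. The divisor $-\sum Q_i$ is ample over $W$, so $\hat X$ is projective over $W$, hence over $Y$. Let $l$ be a fibre of $Q_1\to D_1$ and $l'$ a fibre of the other ruling. The group $\pic(\hat X)$ is generated by $\sigma^*\pic(X)$ and the $Q_i$. So by Theorem~\ref{thm:precise}(3) every line bundle has the same degree on $l$ and $l'$. If $\omega$ is a K\"ahler class on $X$, then $\hat\omega=\sigma^*\omega-\epsilon\sum Q_i$ is K\"ahler for $0<\epsilon\ll1$, and $\hat\omega\cdot(l'-l)=\omega\cdot D_1>0$.
\end{proof}

\begin{remark}\label{rem:gap}
In Step~2 of the proof of \cite[Thm.~3.1]{CH24}, a Mori contraction over $X$ is identified with the contraction of the corresponding extremal ray over $Y$. Apply this to $\hat X$. The first morphism contracts $Q_1$ onto $D_1$. The second is defined by a line bundle, so it contracts both $l$ and $l'$, and maps $Q_1$ to a point. Thus the two morphisms are different.
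\end{remark}

\begin{remark}\label{rem:dim}
The fibrations $X\times\PP^a\times\PP^b\to Y\times\PP^a$ are Moishezon and not projective, since $\pic(X\times\PP^a\times\PP^b)$ is generated by pull-backs from the factors. They cover all dimensions with base of dimension at least two and positive-dimensional fibres. In the other cases a Moishezon fibration between compact K\"ahler manifolds is projective. If the base is a point or a curve, this is Moishezon's theorem. If the fibration is bimeromorphic, it follows from Theorem~\ref{thm:kodaira}(1).
\end{remark}

\section{Proof of the corrected criteria}

\subsection{Moishezon morphisms}

In this subsection $f\colon X\to Y$ is as in Theorem~\ref{thm:moishezon}. There is a projective resolution $X'\to X$ such that $X'\to Y$ is projective \cite[Lem.~2.5]{CH24}. In particular all the components of all the fibres of $f$ are Moishezon. For $y\in Y$ we set
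\begin{align*}
R_y&:=\{\gamma\in H^2(X,\Q)\ :\ \gamma|_{X_y}=0\},\\
K_y&:=\{\gamma\in H^2(X,\Q)\ :\ \gamma\cdot C=0\text{ for every curve }C\subset X_y\}.
\end{align*}
By proper base change, $R_y$ consists of the classes that vanish on a neighbourhood of $X_y$.

\begin{proposition}\label{prop:local}
The subspace $R_y$ is a sub-Hodge structure, and
\[
H^2(X,\Q)/R_y=N_y\oplus T_y,
\]
where $N_y$ is the space of Hodge classes and $T_y$ is a semisimple Hodge structure without non-zero Hodge classes. Moreover:
\begin{enumerate}
\item $K_y$ is the preimage of $T_y$.
\item If $\gamma$ maps to $N_y$, then on a neighbourhood of $X_y$ a positive multiple of $\gamma$ is the class of a line bundle.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a projective resolution $\pi\colon X'\to X$ such that $E=\pi^{-1}(X_y)$ is a divisor with simple normal crossings (or $E=X'$ if $Y$ is a point). Its components $E_j$ are K\"ahler and Moishezon manifolds, hence projective. By Section~\ref{ss:hodge}, $R_y$ is the kernel of $H^2(X,\Q)\to H^2(E,\Q)$. This is a morphism of mixed Hodge structures \cite[Sect.~4]{GS75} whose source is pure of weight two. By strictness its image meets
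\[
W_1H^2(E,\Q)=\ker\Bigl(H^2(E,\Q)\to\bigoplus_j H^2(E_j,\Q)\Bigr)
\]
only in zero. So $H^2(X,\Q)/R_y$ is a sub-Hodge structure of $\bigoplus H^2(E_j,\Q)$. Thus it is polarisable, hence semisimple, which gives the decomposition.

The degree on a curve in $X_y$ is a morphism of Hodge structures from $H^2(X,\Q)/R_y$ to $\Q(-1)$, so it vanishes on $T_y$. A non-zero element of $N_y$ restricts to a non-zero Hodge class on some $E_j$, so it has non-zero degree on some curve in $E_j$. This curve is not contracted by $\pi$, which proves (1).

If $\gamma$ maps to $N_y$, then $\gamma^{0,2}\in R_y\otimes\C$, so $\gamma^{0,2}$ vanishes on a neighbourhood $V$ of $X_y$. The classes $\gamma$ and $\gamma^{0,2}$ have the same image in $H^2(X,\sO_X)$. Hence $\gamma$ maps to zero in $H^2(V,\sO_V)$, and (2) follows from the exponential sequence.
\end{proof}

The next lemma is where the global hypothesis on $f$ is used.

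\begin{lemma}\label{lem:lift}
Assume that $X$ is smooth, and let $F$ be a general fibre of $f$. If $\gamma\in H^2(X,\Q)$ restricts to a Hodge class on $F$, there exists $\nu\in\NS(X)_\Q$ such that $\nu|_F=\gamma|_F$.
\end{lemma}

\begin{proof}
We can assume that $d:=\dim F>0$. Push-forward by a modification $X'\to X$ preserves Hodge classes and commutes with restriction to a general fibre. So we can also assume that there is an $f$-ample line bundle $H$.

Let $Y^\circ\subset Y$ be a smooth Zariski open set over which $f$ is smooth. The class $\gamma^{2,0}$ defines a flat section of $R^2f_*\C$ over $Y^\circ$ that vanishes at one point, so $\gamma$ is a Hodge class on every fibre over $Y^\circ$. Hence for each $y\in Y^\circ$ there are integers $m>0$ and $k$ such that $(m\gamma+kH)|_{X_y}$ is the class of a non-zero effective divisor.

For each Hilbert polynomial, Grothendieck's construction embeds the relative Hilbert scheme of $f$ in a Grassmannian of the coherent sheaf $f_*H^{\otimes s}$, for $s\gg0$. So the relative Hilbert scheme has countably many irreducible components, each projective over $Y$. By Baire's theorem one of them, say $T$, surjects onto $Y$ and contains a divisor as above. The preimage of $Y^\circ$ in $T$ is connected, and the class of the parametrised cycle is locally constant. So there are fixed $m$ and $k$ such that every point of $T$ over $y\in Y^\circ$ represents the class $(m\gamma+kH)|_{X_y}$.

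Replace $T$ by a projective resolution, which is a compact K\"ahler manifold. Let $A$ be a line bundle on $T$ that is ample over $Y$, and set $e=\dim T-\dim Y$. Let $\mathcal D\subset X\times T$ be the part of the universal cycle that dominates $T$; it has dimension $\dim T+d-1$. Then
\[
\nu':=(p_X)_*\bigl([\mathcal D]\cdot p_T^*c_1(A)^e\bigr)
\]
is a Hodge class in $H^2(X,\Q)$. For general $y$, its restriction to $X_y$ is computed from the family over the smooth fibre $T_y$, and equals $n\,(m\gamma+kH)|_{X_y}$ with $n=A^e\cdot T_y>0$. We take $\nu=\frac1m\bigl(\frac1n\nu'-kH\bigr)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moishezon}]
Fix a K\"ahler class $\omega$ on $X$ and a rational class $\gamma$ satisfying \eqref{eq:approx}.

\medskip
\emph{Step 1. Proof of (1) and (2).}
Let $y\in Y$. By Proposition~\ref{prop:local}, there is a line bundle near $X_y$ that has the same degree as a positive multiple of $\gamma$ on all the curves in $X_y$. It is ample on $X_y$ by Lemma~\ref{lem:ample}. This proves (1).

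The intersection $K$ of all the $K_y$ is a sub-Hodge structure, and $H^2(X,\Q)/K$ is of type $(1,1)$. If $H^2(X,\Q)$ is semisimple, then $H^2(X,\Q)=\NS(X)_\Q+K$. So a positive multiple of $\gamma$ is congruent modulo $K$ to the class of a line bundle on $X$. This line bundle is $f$-ample by Lemma~\ref{lem:ample}, which proves (2).

\medskip
\emph{Step 2. Reduction of (3) to the fibres in codimension one.}
Now $X$ is smooth. If $f$ is bimeromorphic, it is an isomorphism over the complement of a set of codimension two, so we assume $d:=\dim X-\dim Y>0$. Stratifying $f$, we find an analytic set $\Sigma$ of codimension at least two such that $Y\setminus\Sigma$ is smooth, $f$ is flat over it, and
\[
Y\setminus\Sigma=Y^\circ\sqcup P_1\sqcup\dots\sqcup P_s.
\]
Here $Y^\circ$ is Zariski open and $f$ is smooth over it, and the $P_j$ are connected smooth hypersurfaces in $Y\setminus\Sigma$ over each of which $f$ is topologically locally trivial. The subspace $R_y$ is constant along each stratum. By Proposition~\ref{prop:local}(1), so is $K_y$. We denote their values on $Y^\circ$ by $R^\circ$ and $K^\circ$.

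By Lemma~\ref{lem:ample}, it suffices to find $\nu\in\NS(X)_\Q$ such that $\gamma-\nu\in K_y$ for all $y\notin\Sigma$. By Proposition~\ref{prop:local} and Lemma~\ref{lem:lift}, there is $\nu_0\in\NS(X)_\Q$ such that $\beta:=\gamma-\nu_0$ lies in $K^\circ$. We will construct for each $j$ a $\Q$-divisor $V_j$ on $X$, supported over the closure of $P_j$, such that $\beta-V_j\in K_y$ for $y\in P_j$. The class of $V_j$ vanishes on the fibres over the other strata, so $\nu=\nu_0+\sum V_j$ is then as required.

\medskip
\emph{Step 3. Construction of $V_j$.}
Let $y\in P_j$ be general. Write $\beta=\beta_1+\beta_2$, where $\beta_1$ maps to $N_y$ and $\beta_2\in K_y$. We have $R_y\subset R^\circ$, and the induced morphism of Hodge structures respects the decompositions of Proposition~\ref{prop:local}. Since $\beta\in K^\circ$, it follows that $\beta_1\in R^\circ$. So near $X_y$ the class $\beta_1$ is represented by a $\Q$-line bundle $L$ that is numerically trivial on the smooth fibres.

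Let $\Delta$ be a general small disc through $y$, transverse to $P_j$. Then $f^{-1}(\Delta)$ is smooth, and by (1) it carries a relatively ample line bundle $H$. Let $\sum m_iF_i$ be the central fibre. By Zariski's lemma, the kernel of the symmetric matrix $(F_i\cdot F_k\cdot H^{d-1})$ is spanned by $(m_i)$. Since $\sum m_i\,L\cdot H^{d-1}\cdot F_i=0$, there is a $\Q$-divisor $V=\sum a_iF_i$ such that
\[
(L-V)\cdot H^{d-1}\cdot F_i=0\qquad\text{for all }i.
\]
If $d\geq2$, the Hodge index theorem gives $(L-V)^2\cdot H^{d-2}\cdot F_i\leq0$. The sum of these numbers with weights $m_i$ can be computed on a smooth fibre, so it is zero, and hence they all vanish. By \cite[Thm.~9.6.3]{Kle05} these equalities imply that $L-V$ is numerically trivial on each $F_i$, and then that a multiple of $L-V$ is algebraically trivial on $X_y$. Therefore $\beta_1|_{X_y}=V|_{X_y}$ in $H^2(X_y,\Q)$.

The $F_i$ correspond to the components of the divisor $f^{-1}(P_j)$ over a small neighbourhood of $y$. As $y$ moves, they span a local system $\mathcal C$ on $P_j$ with finite monodromy, and taking Chern classes gives a morphism $\mathcal C\to (R^2f_*\Q)|_{P_j}$. The class $\beta_1|_{X_y}$ is invariant under monodromy, so we can replace $V$ by its average. An invariant section of $\mathcal C$ is a $\Q$-combination $V_j$ of prime divisors of $X$ dominating $P_j$. We obtain $\beta_1-V_j\in R_y$, and hence $\beta-V_j\in K_y$.
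\end{proof}

\begin{remark}
Steps 2 and 3 apply to every $\gamma\in H^2(X,\Q)$. So for each K\"ahler class on the manifold $X$ there is an element of $\pic(X)\otimes\R$ with the same degree on all the curves in the fibres over $Y\setminus\Sigma$. In other words, Boucksom's theorem holds in codimension one.
\end{remark}

\subsection{Kodaira's criterion over a singular base}

For a modification of compact K\"ahler manifolds, $H^2$ of the source is spanned by $H^2$ of the target and the exceptional divisors. Hence condition $(*)$ does not depend on the resolution, and it holds if $Y$ is smooth.

\begin{proof}[Proof of Theorem~\ref{thm:kodaira}]
We proceed in three steps.

\medskip
\emph{Step 1. Proof of (1).}
Choose a projective resolution $X'\to X$ such that $f$ induces a fibration $f'\colon X'\to Y'$, and let $d$ be its relative dimension. By assumption every holomorphic two-form on $X'$ comes from $Y'$. So any $\eta\in H^2(X',\Q)$ can be written as $\eta=\eta^{1,1}+f'^*(\sigma+\bar\sigma)$ with $\sigma\in H^{2,0}(Y')$. As in \cite[Sect.~3, Step~1]{CH24}, the projection formula gives
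\[
f'_*(\eta^{d+1})=f'_*\bigl((\eta^{1,1})^{d+1}\bigr)+c\,(\sigma+\bar\sigma),\qquad c:=(d+1)f'_*(\eta^d)\in\Q.
\]
If $\eta$ is close to a K\"ahler class, then $c\neq0$ and $\eta-\frac1cf'^*f'_*(\eta^{d+1})$ is a Hodge class. Such classes $\eta$ span $H^2(X',\Q)$. Together with $(*)$, this shows that $H^2(X',\Q)$ is spanned by Hodge classes and classes coming from $Y$.

Now take $\gamma\in H^2(X,\Q)$ as in \eqref{eq:approx}. There exists $\delta\in H^2(Y,\Q)$ such that $\gamma-f^*\delta$ is a Hodge class, so a positive multiple of it is the class of a line bundle $L$ on $X$. Since $\gamma-f^*\delta=\gamma^{1,1}-f^*\delta^{1,1}$ and $\gamma^{1,1}$ is K\"ahler, $L$ has a metric with positive curvature on every fibre. By Grauert's version of the Kodaira embedding theorem \cite{Gra62}, it is $f$-ample.

\medskip
\emph{Step 2. Construction of a small modification.}
Under the assumptions of (2), choose $\gamma\in H^2(Y',\Z)$ whose class does not lie in $\mu^*H^2(Y,\Q)+\NS(Y')_\Q$. If $U\subset Y$ is Stein, then $H^1$ and $H^2$ of the structure sheaf vanish on $\mu^{-1}(U)$. So $\gamma$ restricts to the class of a line bundle $L_U$ on $\mu^{-1}(U)$, which is unique up to isomorphism. Set $\sF_U=(\mu_*L_U)^{**}$.

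For a Weil divisor $D$ on a klt analytic space, the algebra $\bigoplus_{m\geq0}\sO(mD)$ is locally finitely generated \cite[Thm.~1.26]{Fuj22}. Hence, for $U$ small enough,
\[
Z_U:=\operatorname{Proj}_U\bigoplus_{m\geq0}\sF_U^{[m]}\longrightarrow U
\]
is a small modification with $Z_U$ normal, and for sufficiently divisible $m$ the strict transform $M_U$ of $\sF_U^{[m]}$ is a relatively ample line bundle, cf.\ \cite[Lem.~6.2]{KM98}. We cover $Y$ by finitely many such sets and fix a common $m$. Since $\sF_U\simeq\sF_V$ on $U\cap V$, the $Z_U$ glue to a small modification $g\colon Z\to Y$. The space $Z$ is klt, so it has rational singularities.

Blowing up $Y'$ further, we can assume that $\mu$ factors through $\tau\colon Y'\to Z$. Then $L_U^{\otimes m}\simeq\tau^*M_U\otimes\sO(G_U)$ for a $\mu$-exceptional divisor $G_U$. Over $U\cap V$ the divisor $G_U-G_V$ is exceptional and linearly trivial, so it is zero. Thus the $G_U$ glue to a divisor $G$ on $Y'$. The class $m\gamma-G$ has degree zero on the curves contracted by $\tau$, so by Section~\ref{ss:hodge}
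\[
m\gamma-G=\tau^*\gamma_Z,\qquad\gamma_Z\in H^2(Z,\Q),\qquad\gamma_Z|_{Z_U}=c_1(M_U).
\]
By the choice of $\gamma$, the morphism $g$ is not an isomorphism.

\medskip
\emph{Step 3. The modification is K\"ahler and not projective.}
The Hodge structures $H^2(Y,\Q)$ and $H^2(Z,\Q)$ have the same $(2,0)$-part, so $\gamma_Z=\gamma_Z^{1,1}+g^*\delta$ with $\delta\in H^2(Y,\R)$. Let $\theta$ be a smooth form with local potentials representing $\gamma_Z^{1,1}$. Refining the cover, we can assume that $\delta|_U=0$ and that $M_U$ has a metric whose curvature is a K\"ahler form $\theta_U$ on $Z_U$. Then $\theta$ and $\theta_U$ have the same class in $H^2(Z_U,\R)$. Since $H^1(Z_U,\sO_{Z_U})=0$, the sequence \eqref{eq:ph} gives a smooth function $\psi_U$ such that $\theta_U=\theta+i\partial\bar\partial\psi_U$.

Let $(\chi_U)$ be a partition of unity on $Y$. The form
\[
\theta+i\partial\bar\partial\sum_U(\chi_U\circ g)\,\psi_U
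\]
restricts to $\sum\chi_U(y)\theta_U$ on the fibre over $y$, so it is a relative K\"ahler form. Adding a large multiple of the pull-back of a K\"ahler form on $Y$, we obtain a K\"ahler form on $Z$, cf.\ \cite[Lem.~4.4]{Fuj78}.

Every compact klt space has a small projective modification that is strongly $\Q$-factorial \cite[Thm.~1.5]{HLX26}. Let $X\to Z$ be such a modification. Then $X$ is K\"ahler and klt, and $X\to Y$ is small and not an isomorphism. Since $Y$ is strongly $\Q$-factorial, every line bundle on $X$ has a power that is pulled back from $Y$. Thus $X\to Y$ is not projective.
\end{proof}

\begin{remark}
The threefold $W$ of Corollary~\ref{cor:small} does not satisfy $(*)$, so strong $\Q$-factoriality does not imply $(*)$. However, $(*)$ is preserved by the steps of the usual MMP. Indeed, let $h\colon X\to Z$ be a bimeromorphic contraction between compact K\"ahler spaces with rational singularities. Assume that the contracted curves are proportional in $H_2(X,\Q)$, and that a $\Q$-line bundle $K_X+\Delta$ is negative on them. Then
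\[
H^2(X,\Q)=h^*H^2(Z,\Q)+\Q\,c_1(K_X+\Delta).
\]
So $(*)$ passes from $X$ to $Z$, and from $Z$ to the flip of $h$. Hence Kodaira's criterion is valid over every space obtained from a compact K\"ahler manifold by such steps.
\end{remark}

\end{document}
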